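\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\n}{\boldsymbol{n}}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the consistency of a fourth order\\
thresholding algorithm for Willmore-type flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Ishii, Kohsaka, Miyake and Sakakibara:
one step of length $t$ of their thresholding algorithm moves the $C^5$ boundary of a compact set in
$\R^N$ by $O(t)$, and the normal velocity is that of the Willmore-type flow up to an error
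$O(t^{1/4})$. The coefficients of the required expansion all come from one moment formula.
Spurious interfaces, which a sign-changing kernel might create, are excluded by an elementary
inequality for the sine integral.
\end{abstract}

\section{Introduction}

This paper concerns the approximation of Willmore-type flows by thresholding.
Let $N\ge2$ and $\lambda\in\R$. For a hypersurface $\Gamma$ bounding a compact set in $\R^N$,
let $\n$ be the outer unit normal and $\kappa_1,\dots,\kappa_{N-1}$ the principal curvatures,
taken to be negative on spheres. Put $H=\sum_i\kappa_i$ and $|A|^2=\sum_i\kappa_i^2$, and let
$\Delta_g$ be the Laplace--Beltrami operator. The Willmore-type energy
\[
\mathcal{E}_\lambda^N(\Gamma)=\int_\Gamma\Bigl(\frac12H^2-\frac23\sum_{i<j}\kappa_i\kappa_j+\lambda\Bigr)dS
\]
has the $L^2$-gradient
\begin{equation}\label{W}
W:=\Delta_gH+H|A|^2-\frac12H^3+2\sum_{i<j<k}\kappa_i\kappa_j\kappa_k-\lambda H,
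\end{equation}
where empty sums are zero. Thus $W=\kappa_{ss}+\kappa^3/2-\lambda\kappa$ if $N=2$.
The Willmore-type flow is the motion with outward normal velocity $V=-W$. For $N=3$ and $\lambda=0$
it is the Willmore flow, for which we refer to Simonett \cite{Sim} and Kuwert--Sch\"atzle \cite{KS}.

Thresholding goes back to the work of Bence--Merriman--Osher \cite{BMO} on the mean curvature flow.
Their scheme was shown to converge by Evans \cite{Ev} and Barles--Georgelin \cite{BG}.
Schemes for the Willmore flow, which combine convolutions at several scales of order $t^{1/4}$,
were constructed by Grzhibovskis--Heintz \cite{GH} for surfaces and by
Esedo\=glu--Ruuth--Tsai \cite{ERT} for planar curves.
Ishii--Kohsaka--Miyake--Sakakibara \cite{IKMS} gave a scheme for all $N$ and $\lambda$.
Given a compact set $\om_0\subset\R^N$, they take the solution $u$ of
\begin{equation}\label{PDE}
u_t=-\Delta^2u+\lambda\Delta u\ \text{ in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\chi_{\om_0}
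\end{equation}
given by convolution with the fundamental solution, and set, with $a:=(11/18)^{1/4}$,
\begin{equation}\label{U}
\begin{aligned}
U(y,t)&:=u(y,(3a)^4t)-3u(y,(2a)^4t)+3u(y,a^4t),\\
\om(t)&:=\{y\in\R^N\mid U(y,t)\ge1/2\}.
\end{aligned}
\end{equation}
The algorithm iterates the map $\om_0\mapsto\om(t)$. The main result of \cite{IKMS}
(Theorems 4.10 and 4.11; we use the numbering of the arXiv version) is the consistency of one step.
It says that if $\p\om_0$ is of class $C^5$, then the whole of $\p\om(t)$ lies within distance $O(t)$ of
$\p\om_0$, and the normal velocity from $\p\om_0$ to $\p\om(t)$ is $-W+O(t^{1/4})$.

Our purpose is to prove this result, stated as Theorem \ref{thm:main} below, in a simpler way and under the same
hypotheses. As in \cite{Ev,GH,ERT,IKMS}, we write the boundary as a graph and use Taylor's formula.
From \cite{IKMS} we also take the ideas of computing moments on the Fourier side and of comparing $U$ with its
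profile for a half-space. The simplifications are the following.

First, the kernel of \eqref{PDE} changes sign, so one has to show that the half-space profile takes the value
$1/2$ only once. In \cite{IKMS} this rests on the oscillation theory of the biharmonic heat kernel due to
Ferrero--Gazzola--Grunau \cite{FGG} and Gazzola--Grunau \cite{GG}, together with numerical computation of zeros and
integrals of that kernel. We write the profile as a positive average of dilations of
$\Si(y/3)-3\Si(y/2)+3\Si(y)$, where $\Si$ is the sine integral, and check the sign of this function by hand.
(Deducing positivity by superposing elementary symbols is the classical device behind P\'olya's
criterion \cite{Pol}.)
Second, we keep $\lambda$ inside the rescaled kernel, and use only that these kernels are radial and bounded in
the Schwartz space. No series expansion or sharp pointwise estimate of the kernel is then needed, and one
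formula gives all the moments.
Third, we expand $u$ to high order only on $\p\om_0$. Together with the leading term of the normal derivative,
this gives the existence, uniqueness, location and velocity of the new boundary in one step.

Section 2 contains the facts on the kernel, section 3 the expansion of $u$, and section 4 the sign of
the profile and the main theorem. The Appendix expresses $W$ in graph coordinates.
No result of the papers cited above is used in the proofs.

\section{Preliminaries}

We fix $\lambda\in\R$ and write $z=(z',z_N)\in\R^{N-1}\times\R$. For $0<\e\le1$ define
\[
\varphi_\e(s):=e^{-s^2-\lambda\e^2s},\qquad
K_\e(z):=\frac1{(2\pi)^N}\int_{\R^N}\varphi_\e(|\xi|^2)\,e^{iz\cdot\xi}\,d\xi .
\]
The kernel $K_\e$ is real and radial, and its integral is $\varphi_\e(0)=1$. The fundamental solution of
\eqref{PDE} at time $\e^4$ is $\e^{-N}K_\e(\cdot/\e)$, so that
\begin{equation}\label{conv}
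u(y,\e^4)=\int_{\R^N}K_\e(z)\,\chi_{\om_0}(y+\e z)\,dz .
\end{equation}
The functions $\varphi_\e(|\xi|^2)$ form a bounded subset of the Schwartz space, and hence so do the $K_\e$.
That is, for every multi-index $\alpha$ and every $k\ge0$,
\begin{equation}\label{decay}
|D^\alpha K_\e(z)|\le C_{\alpha,k}(1+|z|)^{-k}\qquad(z\in\R^N,\ 0<\e\le1).
\end{equation}
Fourier inversion in the first $N-1$ variables gives
\begin{equation}\label{slice}
\int_{\R^{N-1}}K_\e(z',r)\,e^{-iz'\cdot\xi'}dz'
=\frac1{2\pi}\int_\R\varphi_\e(|\xi'|^2+\tau^2)\,e^{ir\tau}d\tau .
\end{equation}
We introduce a smooth odd function $\Psi$ and a constant $M>0$ by
\[
\Psi(r):=\frac1\pi\int_0^\infty e^{-\tau^4}\frac{\sin r\tau}{\tau}\,d\tau,\qquad
M:=\Psi'(0)=\frac1{2\pi}\int_\R e^{-\tau^4}d\tau .
\]
Taking $\xi'=0$ in \eqref{slice}, we have, uniformly in $r\in\R$,
\begin{equation}\label{marginal}
\int_{\R^{N-1}}K_\e(z',r)\,dz'=\Psi'(r)+O(\e^2).
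\end{equation}
The higher moments are obtained by differentiating \eqref{slice}.

\begin{lem}\label{lem:moment}
Let $\ell,m\ge0$ be integers and let $p$ be a homogeneous polynomial of degree $2m$ on $\R^{N-1}$, so that
$\Delta^mp$ is a constant. Then
\[
\int_{\R^{N-1}}\p_N^{2\ell}K_\e(z',0)\,p(z')\,dz'
=\frac{(-1)^{\ell+m}\,\Delta^mp}{2\pi\,m!}\int_\R\tau^{2\ell}\varphi_\e^{(m)}(\tau^2)\,d\tau .
\]
\end{lem}
\noindent{\bf Proof.}
Apply $\p_r^{2\ell}$ and $p(i\p_{\xi'})=(-1)^mp(\p_{\xi'})$ to \eqref{slice} at $r=0$, $\xi'=0$.
In the Taylor expansion of $\varphi_\e(|\xi'|^2+\tau^2)$ at $\xi'=0$, only the term of degree $2m$ contributes,
and it is $\varphi_\e^{(m)}(\tau^2)|\xi'|^{2m}/m!$. It remains to note that
$p(\p_{\xi'})|\xi'|^{2m}=\Delta^mp$. This is the symmetry of the classical Fischer product: if $p,q$ are
homogeneous of the same degree, with coefficients $p_\alpha,q_\alpha$, then
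$p(\p)q=\sum_\alpha\alpha!\,p_\alpha q_\alpha=q(\p)p$. \qed

\section{Asymptotic expansion of the solution}

From now on $\om_0$ is a compact set with $C^5$ boundary (lying, as usual, locally on one side of it).
All constants, including those in the symbol $O$, are independent of $x\in\p\om_0$ and of the small
parameters $\e$ and $t$.

\subsection{Local description of $\p\om_0$}

Given $x\in\p\om_0$, choose Euclidean coordinates with origin $x$ such that $e_N=\n(x)$ and
$e_1,\dots,e_{N-1}$ are principal directions. Since $\p\om_0$ is compact, there is $\delta>0$, independent of
$x$, such that
\begin{equation}\label{graph}
\om_0\cap\{|y|<\delta\}=\{y_N\le f(y')\}\cap\{|y|<\delta\},\qquad f(0)=0,\quad\nabla f(0)=0 .
\end{equation}
Using a cut-off, we take $f$ to be defined on all of $\R^{N-1}$, with $C^5$ norm bounded
independently of $x$. Let $f_k$ be the homogeneous part of degree $k$ of the Taylor polynomial of $f$ at $0$.
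Then $f_2(y')=\frac12\sum_i\kappa_iy_i^2$, and the short computation in the Appendix shows that, at $x$,
\begin{equation}\label{geom}
\Delta f_2=H,\qquad \Delta^2f_4-\frac1{36}\Delta^3(f_2^3)=W+\lambda H .
\end{equation}
Put $\psi(z'):=f(\e z')/\e$. By Taylor's formula, $|\psi|\le C\e|z'|^2$ and $|\psi-\e f_2|\le C\e^2|z'|^3$ on
$\R^{N-1}$. These bounds and the same formula to fourth order give
\begin{equation}\label{psi}
|\psi^3-\e^3f_2^3|\le C\e^4|z'|^7,\qquad
|\psi-\e f_2-\e^2f_3-\e^3f_4|\le C\e^4|z'|^5 .
\end{equation}

\subsection{The boundary value and the normal derivative}

\begin{thm}\label{thm:exp}
Fix $R>0$ and put $L:=\pi^{-1}\int_\R\tau^2e^{-\tau^4}d\tau$. As $\e\to+0$, uniformly for $x\in\p\om_0$ and
$|r|\le R$,
\begin{align}
\frac{\p}{\p r}\,u(x+\e r\,\n(x),\e^4)&=-\Psi'(r)+O(\e),\label{du}\\
u(x,\e^4)&=\frac12+LH(x)\,\e-\frac M2W(x)\,\e^3+O(\e^4).\label{u0}
\end{align}
\end{thm}
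\noindent{\bf Proof.}
{\it Step 1.} We replace $\om_0$ by the subgraph of $f$. In the above coordinates \eqref{conv} reads
\[
u(x+\e r\,\n(x),\e^4)=\int_{\R^N}K_\e(z-re_N)\,\chi_{\om_0}(\e z)\,dz .
\]
For $|z|<\delta/\e$, the condition $\e z\in\om_0$ means $z_N\le\psi(z')$, by \eqref{graph}.
Hence this function of $r$ differs in $C^1([-R,R])$ from
\[
v(r):=\int_{\R^{N-1}}\int_{-\infty}^{\psi(z')-r}K_\e(z)\,dz_N\,dz'
\]
by at most $\int_{|z|\ge\delta/\e-R}(|K_\e|+|\p_NK_\e|)\,dz$, which is $O(\e^5)$ by \eqref{decay}.

{\it Step 2.} By the mean value theorem, \eqref{decay} and $|\psi|\le C\e|z'|^2$,
\[
v'(r)=-\int_{\R^{N-1}}K_\e(z',\psi(z')-r)\,dz'=-\int_{\R^{N-1}}K_\e(z',-r)\,dz'+O(\e).
\]
Since $\Psi'$ is even, \eqref{du} follows from \eqref{marginal}.

{\it Step 3.} The kernel $K_\e$ is even in $z_N$. So its integral over $\{z_N<0\}$ is $1/2$, and
\[
\Bigl|\int_0^\psi K_\e(z)\,dz_N-K_\e(z',0)\psi-\frac16\p_N^2K_\e(z',0)\psi^3\Bigr|
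\le|\psi|^5\sup_{z_N}|\p_N^4K_\e(z)| .
\]
The integral of the right-hand side in $z'$ is $O(\e^5)$. We insert \eqref{psi} and use \eqref{decay}.
The odd polynomial $f_3$ contributes nothing, and we get
\[
v(0)=\frac12+\int_{\R^{N-1}}\Bigl\{K_\e(z',0)(\e f_2+\e^3f_4)+\frac{\e^3}6\p_N^2K_\e(z',0)f_2^3\Bigr\}dz'+O(\e^4).
\]
Apply Lemma \ref{lem:moment} with $(\ell,m)=(0,1),(0,2),(1,3)$. An integration by parts shows that
$\int_\R\tau^2\varphi_\e'''(\tau^2)\,d\tau=-\frac12\int_\R\varphi_\e''(\tau^2)\,d\tau$, and therefore
\begin{equation}\label{v0}
\begin{aligned}
v(0)=\frac12&-\frac{\e\,\Delta f_2}{2\pi}\int_\R\varphi_\e'(\tau^2)\,d\tau\\
&+\frac{\e^3}{4\pi}\Bigl(\Delta^2f_4-\frac1{36}\Delta^3(f_2^3)\Bigr)\int_\R\varphi_\e''(\tau^2)\,d\tau+O(\e^4).
\end{aligned}
\end{equation}
With remainders measured in $L^1(\R,d\tau)$, we have
\begin{align*}
-\varphi_\e'(\tau^2)&=2\tau^2e^{-\tau^4}+\lambda\e^2(1-2\tau^4)e^{-\tau^4}+O(\e^4),\\
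\varphi_\e''(\tau^2)&=-2(1-2\tau^4)e^{-\tau^4}+O(\e^2).
\end{align*}
Moreover $\int_\R(1-2\tau^4)e^{-\tau^4}d\tau=\pi M$, because
$\int_\R4\tau^4e^{-\tau^4}d\tau=\int_\R e^{-\tau^4}d\tau=2\pi M$. In view of \eqref{geom}, formula \eqref{v0} becomes
\[
v(0)=\frac12+\e H\Bigl(L+\frac M2\lambda\e^2\Bigr)-\frac M2(W+\lambda H)\,\e^3+O(\e^4),
\]
which proves \eqref{u0}. \qed

\medskip
Integrating \eqref{du} from $0$ to $r=V\e^3$ and adding \eqref{u0}, one also recovers the expansion of
$u(x+Vt\,\n(x),t)$ for bounded $V$ in \cite[Theorem 3.4]{IKMS}.

\section{Consistency of the thresholding algorithm}

\subsection{The threshold function along normal lines}

In this section $\e:=at^{1/4}$, so that the three times in \eqref{U} are $(j\e)^4$, $j=3,2,1$. Set
\[
F(x,r):=U(x+\e r\,\n(x),t)-\frac12,\qquad I(r):=\Psi(r/3)-3\Psi(r/2)+3\Psi(r).
\]
We apply Theorem \ref{thm:exp} with $(j\e,r/j)$ in place of $(\e,r)$. The number $3^k-3\cdot2^k+3$ equals
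$1,\,0,\,6,\,11/6$ for $k=0,\,1,\,3,\,-1$, respectively. Hence, for fixed $R$ and $|r|\le R$,
\begin{equation}\label{F}
F(x,0)=-3MW(x)\,\e^3+O(\e^4),\qquad \p_rF(x,r)=-I'(r)+O(\e),
\end{equation}
and $I'(0)=11M/6$. The next statement is \cite[Lemma 4.8]{IKMS}, for which we give an elementary proof.

\begin{lem}\label{lem:sign}
The function $I$ is positive on $(0,\infty)$.
\end{lem}
\noindent{\bf Proof.}
Let $\Si(y):=\int_0^ys^{-1}\sin s\,ds$. Integration by parts gives
$\Psi(r)=\frac4\pi\int_0^\infty\tau^3e^{-\tau^4}\Si(r\tau)\,d\tau$, and so
\[
I(r)=\frac4\pi\int_0^\infty\tau^3e^{-\tau^4}J(r\tau)\,d\tau,\qquad
J(y):=\Si(y/3)+3\int_{y/2}^y\frac{\sin s}s\,ds .
\]
It suffices to show that $J(y)>0$ for $y>0$. This is obvious for $y\le\pi$. For larger $y$ we use that $\Si$
increases on $[0,\pi]$, and that $\Si(y)\ge y-y^3/18$ yields $\Si(\pi/3)>0.98$ and $\Si(\pi/2)>1.35$.

{\it Case 1}: $\pi<y\le3\pi/2$. Here $y/2<\pi$, and thus
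\[
J(y)\ge\Si(\pi/3)+\frac3\pi\int_\pi^{3\pi/2}\sin s\,ds>0.98-\frac3\pi>0 .
\]

{\it Case 2}: $y>3\pi/2$. The arches of $s^{-1}\sin s$ alternate in sign and decrease in area. Hence
$\Si\le\Si(\pi)$ on $[0,\infty)$ and $\Si\ge\Si(2\pi)$ on $[\pi,\infty)$, so that
\[
J(y)\ge\min\{\Si(\pi/2),\Si(2\pi)\}-3\{\Si(\pi)-\Si(2\pi)\}.
\]
Integrating by parts twice and recalling that $\Si(\infty)=\pi/2$, we find
\begin{align*}
\Si(2\pi)&=\frac\pi2-\frac1{2\pi}+2\int_{2\pi}^\infty\frac{\sin s}{s^3}\,ds>\frac\pi2-\frac1{2\pi}>1.4,\\
\Si(\pi)-\Si(2\pi)&=\frac3{2\pi}-2\int_\pi^{2\pi}\frac{|\sin s|}{s^3}\,ds
\le\frac3{2\pi}-4\Bigl(\frac2{3\pi}\Bigr)^3<0.44 .
\end{align*}
The second line uses Jensen's inequality for the measure $|\sin s|\,ds$ on $[\pi,2\pi]$, which has mass $2$
and barycenter $3\pi/2$. Therefore $J(y)>1.35-3\cdot0.44>0$. \qed

\subsection{Location and velocity of the new boundary}

\begin{thm}\label{thm:main}
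Let $N\ge2$ and $\lambda\in\R$, let $\om_0\subset\R^N$ be a compact set with $C^5$ boundary, and define $W$ and
$\om(t)$ by \eqref{W} and \eqref{U}. There are $C,t_0>0$ such that, for $0<t<t_0$, the set $\p\om(t)$ is a smooth
hypersurface of the form
\begin{equation}\label{main1}
\p\om(t)=\{x+tV(x,t)\,\n(x)\mid x\in\p\om_0\},
\end{equation}
where
\begin{equation}\label{main2}
|V(x,t)+W(x)|\le Ct^{1/4}\qquad\text{for all }x\in\p\om_0 .
\end{equation}
In particular, $\dist(y,\p\om_0)\le Ct$ for all $y\in\p\om(t)$.
\end{thm}
\noindent{\bf Proof.}
{\it Step 1.} We first treat points far from $\p\om_0$. Put $d(y):=\dist(y,\p\om_0)$. If $d(y)>0$, then
$\chi_{\om_0}$ is constant on the open ball of radius $d(y)$ about $y$, and \eqref{conv} and \eqref{decay} give
\[
|u(y,\e^4)-\chi_{\om_0}(y)|\le\int_{|z|\ge d(y)/\e}|K_\e(z)|\,dz\le\frac{C\e}{d(y)} .
\]
The same holds with $2\e$ and $3\e$ in place of $\e$. We can therefore fix $R>0$, independent of small $t$, such that
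$|U(y,t)-\chi_{\om_0}(y)|\le1/4$ whenever $d(y)\ge R\e$. By taking a nearest point of $\p\om_0$, we see that every $y$
with $U(y,t)=1/2$ has the form $x+\e r\,\n(x)$ with $x\in\p\om_0$ and $|r|\le R$.

{\it Step 2.} We find the zeros of $F(x,\cdot)$ in $[-R,R]$. The even function $I(r)/r$ extends continuously to
$r=0$ with the value $11M/6$. By Lemma \ref{lem:sign}, it has a positive minimum on $[-R,R]$.
Integrating \eqref{F}, we obtain
\[
F(x,r)=O(\e^3)-r\Bigl\{\frac{I(r)}r+O(\e)\Bigr\}\qquad(|r|\le R).
\]
So there is $C_1>0$ such that, for small $t$, $F(x,r)$ has the sign of $-r$ when $C_1\e^3\le|r|\le R$.
On the remaining interval, \eqref{F} gives
\begin{equation}\label{slope}
\p_rF(x,r)=-\frac{11}6M+O(\e)<0\qquad(|r|\le C_1\e^3).
\end{equation}
Hence $F(x,\cdot)$ has exactly one zero $\rho=\rho(x,t)$ in $[-R,R]$, and $|\rho|\le C_1\e^3$.
By \eqref{F}, \eqref{slope} and the mean value theorem,
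\[
0=F(x,\rho)=-3MW(x)\,\e^3-\frac{11}6M\rho+O(\e^4).
\]
Since $\e^4=11t/18$, the function $V(x,t):=\e\rho(x,t)/t$ satisfies $V=-W+O(\e)$. This is \eqref{main2}.

{\it Step 3.} By Steps 1 and 2, the level set $\{U(\cdot,t)=1/2\}$ is the right-hand side of \eqref{main1}.
The function $U(\cdot,t)$ is smooth, and its gradient does not vanish on this set, by \eqref{slope}. Thus the level
set is a smooth hypersurface and coincides with $\p\om(t)$. The last assertion holds because $W$ is bounded. \qed

\begin{rem}\rm
If $\p\om_0$ is of class $C^6$, then $t^{1/4}$ in \eqref{main2} improves to $t^{1/2}$, as stated without proof
in \cite[Remark 4.12]{IKMS}. Indeed, the two expansions in \eqref{psi} can then be continued by one term, with remainders
$O(\e^5|z'|^8)$ and $O(\e^5|z'|^6)$. The new terms $3\e^4f_2^2f_3$ and $\e^4f_5$ are odd and contribute nothing,
so the error in \eqref{u0} is $O(\e^5)$. Also, as $\p_NK_\e(z',0)=0$, expanding $K_\e(z',\psi-r)$ about $z_N=0$
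gives $v'(r)=-M+O(\e^2+r^2)$, so the error in \eqref{slope} is $O(\e^2)$. Step 2 above now yields
$V=-W+O(\e^2)$.
\end{rem}

\appendix
\section{Curvature terms in graph coordinates}

We prove \eqref{geom}. The identity $\Delta f_2=H$ is clear. Here $H$, $|A|$ and $\kappa_i$ denote values at the
origin, and $S:=\sum_{i<j<k}\kappa_i\kappa_j\kappa_k$. Since $\p_if=\kappa_iy_i+O(|y'|^2)$, the mean curvature of the
graph at $(y',f(y'))$ is the $C^3$ function
\[
\frac{\Delta f}{(1+|\nabla f|^2)^{1/2}}-\frac{D^2f(\nabla f,\nabla f)}{(1+|\nabla f|^2)^{3/2}}
=\Delta f-\frac H2\sum_i\kappa_i^2y_i^2-\sum_i\kappa_i^3y_i^2+O(|y'|^3).
\]
The metric $g_{ij}=\delta_{ij}+\p_if\,\p_jf$ is Euclidean to first order at the origin, so $\Delta_g=\Delta$ there.
Taking the Laplacian at the origin, we get
\begin{equation}\label{A1}
\Delta^2f_4=\Delta^2f(0)=\Delta_gH+H|A|^2+2\sum_i\kappa_i^3 .
\end{equation}
For distinct $i,j,k$, the operator $\Delta^3$ maps $y_i^6$, $y_i^4y_j^2$ and $y_i^2y_j^2y_k^2$ to $720$, $144$ and
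$48$, respectively. Expanding $f_2^3=\frac18(\sum_i\kappa_iy_i^2)^3$ and $H^3=(\sum_i\kappa_i)^3$, we find
\begin{equation}\label{A2}
\frac1{36}\Delta^3(f_2^3)=\frac52\sum_i\kappa_i^3+\frac32\sum_{i\ne j}\kappa_i^2\kappa_j+S
=\frac12H^3+2\sum_i\kappa_i^3-2S .
\end{equation}
Subtracting \eqref{A2} from \eqref{A1} gives $\Delta_gH+H|A|^2-\frac12H^3+2S=W+\lambda H$, as required.

\end{document}
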